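\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\f{{\varphi}}
\def\RR{{\mathbb R}}
\def\Ad{{\rm Ad}\,}
\def\Dom{{\rm Dom}}
\def\bx{{\bf x}}
\def\bp{{\bf p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Entropy of coherent states by a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Longo's formula for the relative entropy between a
coherent state and the vacuum of the free scalar field on a wedge. The charge
may cross the edge of the wedge. A reflection of phase space exchanges the two
states. This fixes the phase of their Connes cocycle, and the entropy is then
found by a single differentiation.
\end{abstract}

\section{Introduction}

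Coherent states of a free field are among the few states in Quantum Field Theory
whose local relative entropy is known exactly. Consider the neutral scalar field
of mass $m\geq 0$ on $\RR^{d+1}$, with $m>0$ if $d=1$, and the von Neumann
algebra $\A(W)$ of the wedge $W=\{x: x_1>|x_0|\}$. Two real Schwartz functions
$h,k$ on $\RR^d$, smearing the field and its momentum at time zero, define a
coherent state $\f_{h_\phi+k_\pi}$. According to Longo \cite[Thm.~5.4]{L19}, its
entropy on $\A(W)$ relative to the vacuum $\f$ is
\begin{equation}\label{main}
S(\f_{h_\phi+k_\pi}|\!|\f)
=\pi\int_{x_1>0}x_1\big(h^2+m^2k^2+|\nabla k|^2\big)\,d\bx\ .
\end{equation}
We prove this in Theorem \ref{thm}, with no condition on the supports of $h$
and $k$.

The difficulty lies at the edge of the wedge. If $k$ does not vanish on $x_1=0$,
the part of the charge in $x_1>0$ is not a one-particle vector, so there is no
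corresponding Weyl unitary in $\A(W)$. One can still identify the Connes cocycle
of the two states up to a phase, but the entropy is precisely the derivative of
that phase.

This difficulty has been handled in several ways. In \cite{L19} the cocycle is
written down following the case of the $U(1)$-current \cite{L18}. Casini, Grillo
and Pontello \cite{CGP} reach \eqref{main} independently, by a detailed study of
the relative modular flow. Ciolli, Longo and Ruzzi \cite{CLR} prove a formula for
general standard subspaces, later extended in \cite{BCD}. They express the
cutting projection through the modular data, and pass from localised vectors to
general ones by spectral approximation and lower semicontinuity of the entropy.
Recently Chialastri, Minz and Sanders \cite{CMS} have squeezed the entropy
between bounds coming from a smaller and a larger wedge, by a suitable choice of
cutoff functions.

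Here we obtain the phase from a symmetry. The reflection of phase space about the
midpoint between the vacuum and the coherent state exchanges the two states, so
it sends their cocycle to its adjoint. By the Weyl relations, this condition
determines the phase. Thus we need no approximation of the state or of the
algebra, no monotonicity or semicontinuity of the entropy, no analytic
continuation, and no separate treatment of charges inside the wedge. The
background we use is listed in Section \ref{prel}, together with the
Bisognano--Wichmann theorem in Section \ref{wedge}.

What is new is this argument, not the formulas. Differentiating the cocycle is
the strategy of \cite{L18,L19}. The identity in Proposition \ref{general}, and
the idea of cutting the boost derivative of a wave rather than the wave itself,
are from \cite{CLR}; we prove here all that we use of them. The reflection is the
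displaced parity operator of Grossmann and Royer \cite{Gr,Ro}. A related device,
pairing a charge with its conjugate to remove the phase ambiguity of a cocycle,
occurs in \cite{L01}.

\section{Preliminaries on second quantisation}\label{prel}

Let $\H$ be a complex Hilbert space, with scalar product linear in the second
variable. The Bose Fock space $\Gamma(\H)$ contains the vacuum vector $\xi$ and,
orthogonally to it, the one-particle space $\H$. The Weyl unitaries $V(f)$,
$f\in\H$, depend strongly continuously on $f$ and satisfy
\[
V(f+l)=e^{i\Im(f,l)}V(f)V(l)\ ,\qquad \Gamma(U)V(f)\Gamma(U)^*=V(Uf)\ ,
\]
where $\Gamma(U)$ is the second quantisation of a unitary $U$ on $\H$. Moreover
\begin{equation}\label{coh}
V(l)\xi=e^{-\|l\|^2/2}\bigoplus_{n\geq0}\frac{l^{\otimes n}}{\sqrt{n!}}
=\xi+l+O(\|l\|^2)\ ,\qquad l\to0\ .
\end{equation}
Setting $\beta_f=\Ad V(f)$, we have $\beta_{f+l}=\beta_f\beta_l$ and
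\begin{equation}\label{beta}
\beta_f\big(V(l)\big)=e^{-2i\Im(f,l)}V(l)\ .
\end{equation}

Let $H\subset\H$ be a standard subspace, that is, a closed real subspace with
$H\cap iH=\{0\}$ and $H+iH$ dense. Write $\Delta_H$ for its modular operator,
$H'=\{f:\Im(f,l)=0\ \forall\, l\in H\}$ for its symplectic complement, and
$R(H)=\{V(l):l\in H\}''$. The following facts are classical
\cite{Ar63,EO,L08}.
\begin{itemize}
\item[$(a)$] The unitaries $\Delta_H^{is}$ preserve $H$ and $H'$.
\item[$(b)$] The vector $\xi$ is cyclic and separating for $R(H)$, with modular
unitaries $\Gamma(\Delta_H^{is})$.
\item[$(c)$] If $1$ is not an eigenvalue of $\Delta_H$, then $R(H)$ is a factor.
In this case $H$ is called {\it factorial}.
\end{itemize}

Next, let $\M$ be a von Neumann algebra with cyclic and separating unit vectors
$\xi,\eta$, and let $\f,\psi$ be the corresponding states. The relative modular
operator is $\Delta_{\eta,\xi}=T^*T$, with $T$ the closure of
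$X\xi\mapsto X^*\eta$, $X\in\M$. Araki's relative entropy \cite{Ar76} and the
Connes cocycle \cite{C73} are
\[
S(\f|\!|\psi)=-(\xi,\log\Delta_{\eta,\xi}\,\xi)\ ,\qquad
(D\psi:D\f)_s=\Delta_{\eta,\xi}^{is}\Delta_{\xi,\xi}^{-is}\ .
\]
The cocycle is a strongly continuous family of unitaries of $\M$, and
\begin{equation}\label{cocycle}
\sigma^\psi_s=\Ad(D\psi:D\f)_s\cdot\sigma^\f_s\ ,\qquad
(D\f:D\psi)_s=(D\psi:D\f)_s^*\ ,
\end{equation}
where $\sigma^\f,\sigma^\psi$ are the modular groups; see \cite[Ch.~VIII, IX]{T}.
Entropy, cocycle and modular group depend only on the states. They are therefore
covariant under every automorphism $\alpha$ of $\M$:
\begin{equation}\label{cov}
\begin{gathered}
S(\f\cdot\alpha^{-1}|\!|\psi\cdot\alpha^{-1})=S(\f|\!|\psi)\ ,\qquad
\sigma_s^{\f\cdot\alpha^{-1}}=\alpha\,\sigma_s^\f\,\alpha^{-1}\ ,\\
(D\psi\cdot\alpha^{-1}:D\f\cdot\alpha^{-1})_s=\alpha\big((D\psi:D\f)_s\big)\ .
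\end{gathered}
\end{equation}

\section{A general formula}

Fix a standard subspace $H\subset\H$ and a vector $f\in\H$, which need not lie in
$H$. By \eqref{beta}, $\beta_f$ restricts to an automorphism of $R(H)$, so
$\eta=V(f)\xi$ is cyclic and separating for $R(H)$. Let $\f$ and
$\f_f=\f\cdot\beta_f^{-1}$ be the states of $R(H)$ given by $\xi$ and $\eta$, and
put
\[
u_s=(D\f_f:D\f)_s\ ,\qquad \gamma=\Ad\big(V(f)\Gamma(-1)\big)\ .
\]
By \eqref{beta} again,
\begin{equation}\label{gamma}
\gamma\big(V(l)\big)=e^{2i\Im(f,l)}V(l)^*\ ,
\end{equation}
so $\gamma$ too restricts to an automorphism of $R(H)$.

\begin{lemma}\label{swap}
We have $\gamma(u_s)=u_s^*$ and $S(\f_f|\!|\f)=S(\f|\!|\f_f)$.
\end{lemma}
\begin{proof}
The unitary $V(f)\Gamma(-1)$ has square $V(f)V(-f)=1$ and maps $\xi$ to $\eta$.
Hence $\gamma$ exchanges $\f$ and $\f_f$. Now apply \eqref{cov} and the second
identity in \eqref{cocycle}.
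\end{proof}

\begin{proposition}\label{general}
Let $H$ be factorial and $f\in\Dom(\log\Delta_H)$. Suppose that
\[
-i\log\Delta_H\, f=g+g'\ ,\qquad g\in H,\ \ g'\in H'\ .
\]
Then, on $R(H)$,
\[
S(\f_f|\!|\f)=\Im(f,g)\ .
\]
\end{proposition}
\begin{proof}
Set $g_s=\int_0^s\Delta_H^{it}g\,dt$ and $g'_s=\int_0^s\Delta_H^{it}g'\,dt$. Then
$f-\Delta_H^{is}f=g_s+g'_s$, with $g_s\in H$ and $g'_s\in H'$ by $(a)$. Using
\eqref{cocycle}, \eqref{cov} and $(b)$, we have on $R(H)$
\[
\Ad u_s=\beta_f\,\sigma^\f_s\,\beta_{-f}\,\sigma^\f_{-s}
=\beta_{f-\Delta_H^{is}f}=\beta_{g_s}\ ,
\]
because $\beta_{g'_s}$ acts trivially there. Both $u_s$ and $V(g_s)$ belong to
the factor $R(H)$, so
\[
u_s=z_sV(g_s)\ ,
\]
where $z_s$ is a continuous scalar function with $|z_s|=1$ and $z_0=1$.

By \eqref{gamma}, the equation $\gamma(u_s)=u_s^*$ reads
$z_s\,e^{2i\Im(f,g_s)}=\bar z_s$. Thus the continuous function
$z_s\,e^{i\Im(f,g_s)}$ has square $1$, and so it is identically $1$. That is,
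\begin{equation}\label{u}
u_s=e^{-i\Im(f,g_s)}\,V(g_s)\ .
\end{equation}

Since $g_s=sg+o(s)$ in norm, \eqref{u} and \eqref{coh} give
\[
\Delta_{\eta,\xi}^{is}\,\xi=u_s\xi=\xi+s\big(g-i\Im(f,g)\,\xi\big)+o(s)
\]
in the norm of $\Gamma(\H)$. By Stone's theorem,
$\xi\in\Dom(\log\Delta_{\eta,\xi})$ and
\begin{equation}\label{vector}
-\log\Delta_{\eta,\xi}\,\xi=\Im(f,g)\,\xi+ig\ .
\end{equation}
The scalar product with $\xi$ yields $S(\f|\!|\f_f)=\Im(f,g)$, and Lemma
\ref{swap} concludes the proof.
\end{proof}

\section{Entropy of charges on a wedge}\label{wedge}

From now on $m\geq0$ and $d\geq1$, with $m>0$ if $d=1$. We write
$x=(x_0,\bx)$ and $\omega=\sqrt{\bp^2+m^2}$, and take the one-particle space
$\H=L^2(\RR^d,d\bp/2\omega)$. A real test function $F$ on $\RR^{d+1}$ defines the
vector
\[
[F](\bp)=(2\pi)^{-d/2}\int F(x)\,e^{i(\omega x_0-\bp\cdot\bx)}\,dx\ .
\]
For a region $O$, let $H(O)$ be the closure of the set of vectors $[F]$ with $F$
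a real Schwartz function supported in $O$, and let $\A(O)=R(H(O))$.

For real functions $h,k$ on $\RR^d$, the time-zero field and momentum vectors are
\[
h_\phi=[\delta(x_0)h]=\hat h\ ,\qquad k_\pi=[\delta'(x_0)k]=-i\omega\hat k\ ,
\]
whenever these lie in $\H$. Here
$\hat h(\bp)=(2\pi)^{-d/2}\int h(\bx)e^{-i\bp\cdot\bx}d\bx$. For real
$h,k,a,b\in L^2(\RR^d)$ giving vectors of $\H$, Plancherel's formula and the
evenness of $\omega$ imply\footnote{The opposite sign is used in \cite{L19}. This
amounts to replacing $k$ by $-k$, which does not affect \eqref{main}.}
\begin{equation}\label{sympl}
\Im(h_\phi+k_\pi,\,a_\phi+b_\pi)=\frac12\int_{\RR^d}(ka-hb)\,d\bx\ .
\end{equation}

Let $H=H(W)$ and $W'=-W$. By locality, $H(W')\subset H'$. The
Bisognano--Wichmann theorem \cite{BW} states that $H$ is standard and that
$\Delta_H^{-is}$ represents the boost of rapidity $2\pi s$ in the $x_1$
direction. To make this explicit, replace $p_1$ by the rapidity $\theta$:
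\[
p_1=\mu\sinh\theta\ ,\qquad \omega=\mu\cosh\theta\ ,\qquad
\mu=(m^2+p_2^2+\dots+p_d^2)^{1/2}\ ,
\]
noting that $\mu>0$ almost everywhere. The measure becomes
$\frac12\,d\theta\,dp_2\cdots dp_d$, and
\[
(\Delta_H^{is}f)(\theta,p_2,\dots,p_d)=f(\theta+2\pi s,p_2,\dots,p_d)\ .
\]
Translations fix no non-zero $L^2$ function, so $H$ is factorial. Furthermore, if
$f\in\H$ is smooth in $\theta$ and $\partial_\theta f\in\H$, then
$f\in\Dom(\log\Delta_H)$ and
\begin{equation}\label{gen}
i\log\Delta_H\,f=2\pi\,\partial_\theta f=2\pi\,\omega\,\partial_{p_1}f\ .
\end{equation}

For a function $a$ on $\RR^d$, let $a^\pm$ be its product with the
characteristic function of the half-space $\pm x_1>0$.

\begin{lemma}\label{cut}
Let $a,b\in S(\RR^d)$ be real, with $b=0$ on $x_1=0$. Then
$a^+_\phi+b^+_\pi\in H$ and $a^-_\phi+b^-_\pi\in H'$.
\end{lemma}
\begin{proof}
The Fourier transform of $a^+$ is bounded and square integrable, while $1/\omega$
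is locally integrable and bounded at infinity. So $a^+_\phi\in\H$. Since $b$
vanishes on $x_1=0$, the distributional gradient of $b^+$ is
$(\nabla b)^+\in L^2$. So $b^+_\pi\in\H$.

Put $F=\delta(x_0)a^++\delta'(x_0)b^+$. Choose $\rho\in C_c^\infty(W)$ with
$\rho\geq0$ and $\int\rho=1$, and let $\rho_n(x)=n^{d+1}\rho(nx)$. Then
$\rho_n*F$ is a real Schwartz function supported in $W+\overline W\subset W$. The
vector $[\rho_n*F]\in H$ is $[F]$ times a function bounded by $1$ and tending
pointwise to $1$. By dominated convergence, $[F]=a^+_\phi+b^+_\pi\in H$. In the
same way, $a^-_\phi+b^-_\pi\in H(W')\subset H'$.
\end{proof}

\begin{theorem}\label{thm}
For all real $h,k\in S(\RR^d)$, the relative entropy on $\A(W)$ of the coherent
state $\f_{h_\phi+k_\pi}$ with respect to the vacuum is
\[
S(\f_{h_\phi+k_\pi}|\!|\f)
=\pi\int_{x_1>0}x_1\big(h^2+m^2k^2+|\nabla k|^2\big)\,d\bx\ .
\]
\end{theorem}
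\begin{proof}
Let $f=h_\phi+k_\pi=\hat h-i\omega\hat k$. As $\omega\,\partial_{p_1}\omega=p_1$
and $i\partial_{p_1}\hat h=\widehat{x_1h}$, we have
\[
-\omega\,\partial_{p_1}f
=ip_1\hat k+\omega^2\,\widehat{x_1k}+i\omega\,\widehat{x_1h}
=a_\phi+b_\pi\ ,
\]
with the real Schwartz functions
\[
a=\partial_{x_1}k+(m^2-\nabla^2)(x_1k)=m^2x_1k-\nabla\cdot(x_1\nabla k)\ ,
\qquad b=-x_1h\ .
\]
By \eqref{gen}, $f\in\Dom(\log\Delta_H)$ and
$-i\log\Delta_H\,f=2\pi(a_\phi+b_\pi)$. Since $b$ vanishes on $x_1=0$, Lemma
\ref{cut} shows that Proposition \ref{general} applies with
$g=2\pi(a^+_\phi+b^+_\pi)$. Hence, by \eqref{sympl},
\[
S(\f_f|\!|\f)=\Im(f,g)
=\pi\int_{x_1>0}\big(x_1h^2+m^2x_1k^2-k\,\nabla\cdot(x_1\nabla k)\big)\,d\bx\ .
\]
Integrate the last term by parts. There is no boundary term, because
$x_1k\nabla k$ vanishes on $x_1=0$, and the formula follows.
\end{proof}

\section{Concluding remarks}

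The proof gives more than the entropy. Formula \eqref{u} is the Connes cocycle
with its phase. By \eqref{vector}, the relative modular Hamiltonian
$-\log\Delta_{\eta,\xi}$ has finite variance in the vacuum, equal to $\|g\|^2$,
even when the charge crosses the edge.

Proposition \ref{general} makes no reference to wedges. It applies to any
factorial standard subspace once $-i\log\Delta_H f$ has been split into its two
parts. It does not cover vectors outside $\Dom(\log\Delta_H)$, which do not occur
in Theorem \ref{thm}; for these, and for non-factorial subspaces, see
\cite{CLR,BCD}.

\end{document}
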